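\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\epsi}{\varepsilon}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Hi}{\mathfrak{H}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{remarks}{Remarks}

\title{Quantized Hall currents for interacting fermions\\ without a spectral gap}
\author{Claude}
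\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Hall conductivity of interacting fermions on a two-dimensional lattice is quantized whenever the system is an insulator. No uniform spectral gap is assumed. We need the finite-volume ground state, or a multiplet of $q$ states, to be separated from the other levels by some positive amount, however small. We also need the sum rule for the localization length to receive vanishing weight from low frequencies, on average over the boundary twists. A bounded static polarizability is sufficient for this. Disorder, gapless neutral excitations and a Coulomb interaction of any strength are allowed.

Under these hypotheses we prove an adiabatic theorem for flux threading whose error is uniform in the volume. We show that the Berry curvature becomes independent of the twists, and we derive from the Schr\"odinger equation a purely transverse current with conductivity in $\frac1{2\pi q}\Z$. For $q=1$, Laughlin's pump moves an integer charge without adding noise. An example shows that a bounded localization length alone does not imply quantization.
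\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Following Laughlin \cite{L}, Niu, Thouless and Wu \cite{NTW} and Avron and Seiler \cite{AS} traced the quantum Hall effect of interacting electrons to the geometry of the ground state. Place the system on a torus of side $L$ and thread fluxes $\theta=(\theta_1,\theta_2)$ through its two holes. If $\theta_2$ changes slowly and the system follows its ground state $\psi(\theta)$, then the induced current in the $1$-direction is
\begin{equation}\label{intro1}
I_1\approx\Omega(\theta)\,\dot\theta_2\,,\qquad \Omega=2\Imm\langle\partial_1\psi,\partial_2\psi\rangle\,,
\end{equation}
and the average of $\Omega$ over $\theta$ lies in $\frac1{2\pi}\Z$. For a macroscopic sample two things must be added. The error in \eqref{intro1} must not grow with $L$, and $\Omega$ must be close to its average.

Both are known for short-range Hamiltonians with a spectral gap that is uniform in $L$. Hastings and Michalakis \cite{HM} removed the average, see also \cite{BBDF,W}. Bachmann, De Roeck and Fraas \cite{BDF} proved a volume-independent adiabatic theorem, and Monaco and Teufel \cite{MT} extended it and derived \eqref{intro1} for lattice fermions.

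However, a real Hall sample has no such gap. It has phonons and spins, its Fermi level lies among localized states, and its interaction is not of short range. What is observed is that the Hall conductance is quantized when the sample does not conduct. For independent electrons there is a theorem of this kind: Bellissard, van Elst and Schulz-Baldes \cite{BES} replaced the gap by a finite localization length, see also \cite{AG}. For interacting electrons, the theory of the insulating state begun by Kohn \cite{K} provides a many-body localization length \cite{RS,SWM}. Its square is proportional to $\int_0^\infty\Ree\sigma_{jj}(\omega)\,\D\omega/\omega$, where $\sigma_{jk}(\omega)$ is the optical conductivity. Resta \cite{R} proposed that finiteness of this length is the cause of Hall quantization. To our knowledge, no general theorem of this type has been proved.

We prove one here. The relevant quantity is the low-frequency part of the sum rule,
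\begin{equation}\label{introw}
w(\delta,\theta)=\frac1\pi\int_0^\infty\frac{\Ree(\sigma_{11}+\sigma_{22})(\omega)}{\omega}\,\frac{\delta}{\delta+\omega}\,\D\omega\,,
\end{equation}
computed on the finite torus. We call the system an insulator if the $\theta$-average of $w$ tends to zero when first $L\to\infty$ and then $\delta\to0$. This is true whenever the static polarizability stays bounded. Low-energy states may be numerous and extended, as long as the electric current couples weakly to them. For insulators we obtain the following.
\begin{itemize}
\item A flux quantum threaded in time $T$ excites the system with a probability that tends to zero as $T$ and $L$ tend to infinity, at any relative speed (Theorem~\ref{AdiThm}). The density-conserving part of the interaction is arbitrary here and need not be local.
\item The curvature $\Omega$ becomes equal to its quantized average, and persistent currents and the Drude weight vanish (Theorem~\ref{QuantThm}).
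\item A weak uniform electric field drives a transverse current with quantized conductivity (Corollary~\ref{OhmCor}), and Laughlin's pump advances a charge counter by exactly an integer (Corollary~\ref{PumpCor}).
\end{itemize}
The last two items hold for finite-range interactions plus a pair potential such as the unscreened Coulomb potential. Ground state multiplets, and hence fractional values, are covered, except in the statement about the counter. We also show that Resta's criterion needs this refinement: there is a system with bounded localization length and zero longitudinal conductivity whose Hall conductivity is not quantized.

The proofs rest on two observations. If the flux is spread evenly over the torus, the current operator has norm of order $L$, which is why the usual adiabatic estimates are not uniform. But in two dimensions the variational argument behind Bloch's theorem \cite{Bo} bounds the current by the excitation energy, with constants independent of $L$. This is all that a gapless adiabatic argument needs. Second, the conductivity at a frequency $\delta$ is the expectation of an observable per unit area. Threading a flux changes such an expectation only through the infrared part of $\partial_j\psi$, and we may measure that part at a frequency $\eta$ much smaller than $\delta$.

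Like the gap condition in the works above, the insulating condition is a hypothesis. We check it for gapped systems, for Anderson insulators, and for simple couplings of these to gapless neutral systems. We do not check it for general interacting disordered models, and we do not estimate the width of the plateaus.

\medskip

We close with some further references. For gapped short-range systems much sharper results are available, including fields that close the gap \cite{T2} and linearity of the Hall current to all orders \cite{WMMMT}. Weakly interacting gapped models are treated in \cite{GMP,MMMTW}. The closest gapless result is due to Hastings \cite{H}. He defines a many-body mobility gap through spatial localization of the low-energy dynamics and, with further assumptions, obtains quantization of the curvature for short-range systems. We do not assume that excitations are localized, and we also treat the dynamics. For independent electrons in a mobility gap, Kubo's formula is derived in \cite{BGKS}, in the order of limits of our Corollary~\ref{OhmCor}, and beyond that order in \cite{DEF}. We borrow the regularized adiabatic corrector from Avron and Elgart \cite{AE} and Teufel \cite{T1}, and the time-filtered current from Hastings and Wen \cite{HW}. Bounds on multiple commutators were applied to response theory, for decaying interactions, in \cite{BP}.

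\medskip

Section~\ref{sec:frame} defines the models. Section~\ref{sec:thms} states the assumptions and the two main theorems, and Section~\ref{sec:Hall} draws the consequences for Hall currents and gives the counterexample. The proofs are in Sections~\ref{sec:proofadi} and~\ref{sec:proofquant}. The appendices treat multiplets, commutators of currents, and Anderson insulators.

\section{The mathematical framework}\label{sec:frame}

Let $\Lambda=(\Z/L\Z)^2$, with the $\ell^1$-distance $d$. Differences $x-y$ of nearby sites denote the shortest representative in $\Z^2$. The state space is the fermionic Fock space over $\ell^2(\Lambda,\C^\ell)$, tensored with a finite-dimensional neutral system at every site. The neutral factor may be trivial. We write $n_x$ for the number of fermions at $x$, and $\mathcal A_X$ for the number-conserving operators supported in $X\subset\Lambda$. Such operators commute when their supports are disjoint.

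We consider Hamiltonians
\[
H=\sum_{b\in\mathfrak B}h_b+V\,.
\]
Here $V$ is self-adjoint and commutes with every $n_x$. The terms $0\neq h_b\in\mathcal A_{X_b}$ form a family closed under adjoints, with $\|h_b\|\le1$ and $X_b\ne\emptyset$. Each $X_b$ has diameter at most $r<L/8$, and each site lies in at most $M$ of the sets $X_b$. Finally, each term moves charge in a definite way,
\begin{equation}\label{transfer}
[n_x,h_b]=c_b(x)\,h_b\,.
\end{equation}
The integers $c_b(x)$ vanish outside $X_b$, sum to zero, and satisfy $|c_b(x)|\le\ell$. Every bounded number-conserving interaction of finite range can be split into such terms. As $M$ is arbitrary, nothing is assumed to be small. No translation invariance is required, and all terms may depend on $L$.

The dipole moment of $h_b$ is $d_b:=\sum_xc_b(x)(x-x_b)\in\Z^2$, for any $x_b\in X_b$. The twisted Hamiltonians and the current operators are
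\[
H(\theta):=\sum_b\E^{-\I\theta\cdot d_b/L}\,h_b+V\,,\qquad I_j(\theta):=\partial_jH(\theta)\,,\qquad\theta\in\R^2\,.
\]
Thus $I_j$ is the current around the torus in the $j$-direction, and $I_j/L$ is the current density. The commuting unitaries $G_j:=\exp(-\frac{2\pi\I}L\sum_xx_jn_x)$ satisfy
\begin{equation}\label{period}
H(\theta+2\pi e_j)=G_j\,H(\theta)\,G_j^*\,.
\end{equation}
There are at most $ML^2$ terms, so the derivatives of order $k=1,2,3$ obey
\begin{equation}\label{derivs}
\|\partial^kH(\theta)\|\le C\,L^{2-k}\,.
\end{equation}

We restrict all operators to a subspace $\Hi$ that is invariant under $G_1$, $G_2$ and all $H(\theta)$, for instance a sector of fixed particle number. Let $E_1(\theta)\le E_2(\theta)\le\cdots$ be the eigenvalues of $H(\theta)$ on $\Hi$, with orthonormal eigenvectors $\psi_n(\theta)$.

For $2\pi$-periodic functions of $\theta$, the norm $\|\cdot\|_p$ is the $L^p$-norm for the normalized measure on $[0,2\pi]^2$. Constants $C$ depend only on $\ell,r,M$ and on the numbers $q,\kappa$ introduced below. Constants $C_\delta$, $C_T$, and so on may also depend on their subscript. None of them depends on $L$ or $\theta$.

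\section{Adiabatic theorem and quantization}\label{sec:thms}

Fix an integer $q\ge1$.

\medskip\noindent{\bf (A1) A well-defined ground state multiplet.} {\em For all $L$ considered and all $\theta$ we have $E_q(\theta)<E_{q+1}(\theta)$.}

\medskip
No lower bound on $E_{q+1}-E_q$ is assumed, and no upper bound on $E_q-E_1$. Let $P_*(\theta)$ be the projection onto the lowest $q$ levels. It is smooth in $\theta$. Put
\[
E_*:=\frac1q\tr(P_*H)\,,\qquad\Omega:=-\frac\I q\tr\big(P_*[\partial_1P_*,\partial_2P_*]\big)\,.
\]
The spaces $\operatorname{ran}P_*(\theta)$, glued by the $G_j$, form a vector bundle over the flux torus. Hence the average of $\Omega$ is
\[
\sigma_L:=\frac{\nu_L}{2\pi q}\,,
\]
where $\nu_L\in\Z$ is a Chern number \cite{AS,NTW}. With $\omega_{nk}:=E_n-E_k$, the precise meaning of \eqref{introw} is
\begin{equation}\label{wdef}
w(\delta,\theta):=\frac1q\sum_{j=1,2}\;\sum_{k\le q<n}\frac{|\langle\psi_n,I_j\psi_k\rangle|^2}{\omega_{nk}^2}\,\frac\delta{\delta+\omega_{nk}}\,,\qquad\delta>0\,.
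\end{equation}

\noindent{\bf (A2)$_p$ The system is an insulator.} {\em For the given $p\in[1,\infty]$,}
\[
\lim_{\delta\to0}\;\limsup_{L\to\infty}\;\|w(\delta,\cdot)\|_p=0\,.
\]

The weakest version is $p=1$. The static polarizability per unit area, summed over both directions, is
\[
\chi(\theta):=\frac2q\sum_{j=1,2}\;\sum_{k\le q<n}\frac{|\langle\psi_n,I_j\psi_k\rangle|^2}{\omega_{nk}^3}\,.
\]
Since $w\le\delta\chi/2$, Assumption (A2)$_p$ holds if $\sup_L\|\chi\|_p<\infty$.

\medskip\noindent{\bf (A3) Pair interactions.} {\em We have $V=\sum_xv_xn_x+\frac12\sum_{x,y}v(x,y)n_xn_y$, with arbitrary real $v_x$ and a real symmetric kernel such that, for all $x$ and $j,k$,}
\[
\sum_y\big|v(x+e_j,y+e_k)-v(x+e_j,y)-v(x,y+e_k)+v(x,y)\big|\le\kappa\,.
\]

Only second differences of $v$ must be summable. An example is the Coulomb potential $v(x,y)=\lambda(1+\varrho(x,y)^2)^{-1/2}$ with any $\lambda\in\R$ and the chordal distance $\varrho(x,y)^2=\frac{L^2}{\pi^2}\sum_j\sin^2\frac{\pi(x_j-y_j)}L$. Its second differences are $\Or((1+d(x,y))^{-3})$.

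\medskip
The first theorem does not use (A3).

\begin{theorem}\label{AdiThm}{\bf (Adiabatic theorem without a gap)}\\
Assume (A1). Let $\theta,a\in\R^2$ with $|a|\le2\pi$, and let $U_T$ be the propagator of $H(\theta+\frac tTa)$ from $t=0$ to $t=T$. Then for all $T>0$ and $\delta\in(0,1]$
\begin{equation}\label{adi}
\big\|U_TP_*(\theta)U_T^*-P_*(\theta+a)\big\|\le C\int_0^1w(\delta,\theta+sa)^{1/2}\,\D s+\frac C{T\delta^3}\,.
\end{equation}
If $q=1$, the same bound holds for $\|\E^{\I\phi_T}U_T\psi(0)-\psi(1)\|$. Here $\psi(s)$ is a normalized ground state of $H(\theta+sa)$ with $\langle\psi,\partial_s\psi\rangle=0$, and $\phi_T:=T\int_0^1E_*(\theta+sa)\,\D s$.
\end{theorem}

\begin{theorem}\label{QuantThm}{\bf (Quantization without averaging)}\\
Assume (A1) and (A3). For all $p\in[1,\infty]$ and $0<\eta\le\delta\le1$,
\begin{equation}\label{quant}
\|\Omega-\sigma_L\|_p+\|\nabla E_*\|_p+\|\nabla^2E_*\|_p\le C\big(\delta+\|w(\delta,\cdot)\|_p\big)+C_\delta\|w(\eta,\cdot)\|_p^{1/2}+\frac{C_\eta}L\,.
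\end{equation}
If also (A2)$_p$ holds, then the left-hand side tends to zero as $L\to\infty$.
\end{theorem}

\begin{remarks}\rm\leavevmode
\begin{enumerate}
\item The estimate \eqref{adi} is in norm, for the whole many-body state. If $\chi$ is bounded along the path, the choice $\delta=T^{-2/7}$ gives an error $\Or(T^{-1/7})$ uniformly in $L$.
\item For $p=\infty$, Theorem~\ref{QuantThm} gives quantization at every twist. For $p=1$ it gives quantization outside a set of twists whose measure tends to zero. The quantities $\nabla E_*$ and $\nabla^2E_*$ are the persistent current and, up to normalization, the Drude weight. So Kohn's criterion \cite{K} is part of the conclusion.
\item A uniform gap $E_{q+1}-E_q\ge g>0$ implies $\chi\le C(1+g)g^{-3}$, by Lemma~\ref{Bloch}, and hence (A2)$_\infty$. For Anderson insulators, (A1) and (A2)$_1$ hold in probability, see Appendix~\ref{app:And}.
\item Gapless neutral modes can be attached to such examples. Let $q=1$, let $H$ act on the fermions only, and let $H_0$ be any finite-range Hamiltonian of the neutral variables with a simple ground state. Let $\mathcal U=\exp(\I\sum_xn_x\xi_x)$, with self-adjoint neutral on-site operators $\xi_x$. Then $\mathcal U(H+H_0)\mathcal U^*$ is a polaron-type model in our class and has the same $w$ as $H$.
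\item In the gapped short-range case, \cite{HM} needs the gap at one twist only and gives a much faster rate in $L$. We need information at all twists, though only in the mean, and we claim no useful rate in \eqref{quant}.
\end{enumerate}
\end{remarks}

Assumption (A3) enters only through the next proposition, which is proved in Appendix~\ref{app:comm}.

\begin{proposition}\label{CommProp}
Assume (A3). Let $\theta(t)$, $|t|\le T$, be any continuous path and $U(t)$ the propagator of $H(\theta(t))$ from time $0$. Let $B_1,B_2,B_3$ be operators of the form $\sum_b\gamma_bh_b$ with $|\gamma_b|\le1$, and put $B_i(t):=U(t)^*B_iU(t)$. Then for $|t_i|\le T$
\[
\big\|[B_1(t_1),B_2(t_2)]\big\|+\big\|[B_1(t_1),[B_2(t_2),B_3(t_3)]]\big\|\le C_T\,L^2\,,
\]
with a constant that does not depend on the path.
\end{proposition}

A derivative of $H(\theta)$ of order $k$ is $CL^{-k}$ times an operator of this form. In abbreviated notation we therefore have
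\begin{equation}\label{comm}
\|[I,I]\|\le C_T\,,\qquad\|[I,\partial^2H]\|+\|[I,[I,I]]\|\le C_T/L\,,
\end{equation}
where each entry may have its own indices and its own twist, and may be evolved to its own time in $[-T,T]$.

\section{Hall currents in insulators}\label{sec:Hall}

\subsection{Conductivity and conductance}

Start the system in the state $\rho(0)=P_*(\theta)/q$ and switch on a uniform electric field $\El\in\R^2$. The state $\rho(t)$ then evolves with $H(\theta+L\El t)$. The current density, averaged over a time $T$, is
\[
\bar\jmath_T(\theta):=\frac1{TL}\int_0^T\tr\big(\rho(t)\,I(\theta+L\El t)\big)\,\D t\in\R^2\,.
\]
Write $\El^\perp:=(\El_2,-\El_1)$.

\begin{theorem}\label{RespThm}{\bf (Response formula)}\\
Assume (A1) and (A3). For all $\theta$, $\El$ and $T>0$,
\begin{equation}\label{resp}
\Big|\bar\jmath_T-\frac1L\nabla E_*-\frac T2(\nabla^2E_*)\El-\Omega\,\El^\perp\Big|\le C\,w(T^{-1},\theta)\,|\El|+C_T|\El|^2\,.
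\end{equation}
\end{theorem}

Together with Theorem~\ref{QuantThm} this gives the quantum Hall effect.

\begin{corollary}\label{OhmCor}
Assume (A1), (A2)$_p$ and (A3).
\begin{itemize}
\item[\rm(a)] {\rm Conductivity:}
\[
\lim_{T\to\infty}\;\limsup_{\El\to0}\;\limsup_{L\to\infty}\;\frac1{|\El|}\Big\|\bar\jmath_T-\frac{\nu_L}{2\pi q}\,\El^\perp\Big\|_p=0\,.
\]
\item[\rm(b)] {\rm Conductance:} For every fixed voltage $\Delta V\in\R^2$ and $\El=\Delta V/L$,
\[
\lim_{T\to\infty}\;\limsup_{L\to\infty}\;\Big\|L\bar\jmath_T-\frac{\nu_L}{2\pi q}\,\Delta V^\perp\Big\|_p=0\,.
\]
\end{itemize}
\end{corollary}
\begin{proof}
Take the $L^p$-norm of \eqref{resp}, multiplied by $L$ in case (b). By Theorem~\ref{QuantThm}, the contributions of $\nabla E_*$, $\nabla^2E_*$ and $\Omega-\sigma_L$ vanish as $L\to\infty$ at fixed $T$. The term $C_T|\El|^2$ vanishes in the limit $\El\to0$ in (a), and in the limit $L\to\infty$ in (b). The remaining term tends to zero as $T\to\infty$ by (A2)$_p$.
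\end{proof}

If $\bar\jmath_T$ has a limit as $L\to\infty$, then $\nu_L$ is eventually constant, since its possible values are discrete. Read in the other direction, the corollary says that a Hall conductivity outside $\frac1{2\pi q}\Z$ forces the polarizability to diverge.

\subsection{Laughlin's pump}

In Corollary~\ref{OhmCor} the time is sent to infinity last. Theorem~\ref{AdiThm} removes this restriction if we ask for the distribution of the transported charge in place of its mean.

Let $q=1$. To measure the charge, regard $\theta_1$ as a quantum variable. States are then $\Hi$-valued functions with $\Psi(\theta_1+2\pi)=G_1\Psi(\theta_1)$, normed by $\|\Psi\|^2=\frac1{2\pi}\int_0^{2\pi}\|\Psi(\theta_1)\|^2\D\theta_1$. The operator $Q=\I\partial_1$ satisfies $\I[H,Q]=I_1$, so it counts the charge that has passed in the $1$-direction. It commutes with $G_2$, and multiplication by $\E^{-\I\nu\theta_1}$ raises it by $\nu$.

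We thread one flux quantum, $\theta(t)=(\theta_1,2\pi t/T)$, and let $U_T(\theta_1)$ and $\phi_T(\theta_1)$ be as in Theorem~\ref{AdiThm}.

\begin{corollary}\label{PumpCor}
Assume (A1) with $q=1$, and let $\Psi(\theta_1)$ be a normalized ground state of $H(\theta_1,0)$ for each $\theta_1$. There is $\alpha\in\R$ such that for all $T>0$ and $\delta\in(0,1]$
\begin{equation}\label{pump}
\big\|\E^{\I\phi_T}G_2^*U_T\Psi-\E^{\I\alpha}\,\E^{-\I\nu_L\theta_1}\Psi\big\|\le C\Big(\|w(\delta,\cdot)\|_1^{1/2}+\frac1{T\delta^3}+\|\Omega-\sigma_L\|_1\Big)\,.
\end{equation}
Under (A2)$_1$ and (A3), the left-hand side tends to zero along every sequence with $L\to\infty$ and $T\to\infty$.
\end{corollary}
\begin{proof}
Choose ground states $\psi(\theta)$ smoothly, with $\langle\psi,\partial_2\psi\rangle=0$. Pointwise, $\Psi$ differs from $\psi(\cdot,0)$ by a phase, which does not affect \eqref{pump}. By \eqref{period},
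\[
\psi(\theta_1,2\pi)=\E^{\I\gamma(\theta_1)}G_2\psi(\theta_1,0)
\]
with a smooth real function $\gamma$. The function $A:=\I\langle\psi,\partial_1\psi\rangle$ satisfies $\partial_2A=\Omega$ and $A(\theta_1,2\pi)-A(\theta_1,0)=-\gamma'(\theta_1)$. Hence $\gamma'=-\int_0^{2\pi}\Omega\,\D\theta_2$. Since $2\pi\sigma_L=\nu_L$, we get
\[
|\gamma(\theta_1)-\gamma(0)+\nu_L\theta_1|\le4\pi^2\|\Omega-\sigma_L\|_1\qquad\text{for }\theta_1\in[0,2\pi]\,.
\]
Now apply Theorem~\ref{AdiThm} for each $\theta_1$, take the $L^2$-norm in $\theta_1$, and use the Cauchy--Schwarz inequality. This gives \eqref{pump} with $\alpha=\gamma(0)$. The last claim follows from Theorem~\ref{QuantThm}, by letting $\delta\to0$ after $L,T\to\infty$.
\end{proof}

So the pump returns the initial state, up to a gauge transformation, with the counter advanced by $\nu_L$. The phase $\phi_T$ accounts for the persistent current, which also flows without driving. It varies with $\theta_1$ by at most $2\pi T\|\nabla E_*\|_1$, and so it is asymptotically constant if $L\to\infty$ first. For arbitrarily large $T$ we make no claim about the mean of $Q$, since a rare excitation could carry current for a long time.

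\subsection{A bounded localization length is not enough}

The localization length of \cite{RS,SWM} corresponds to the total weight $w(\infty,\theta)$. One cannot replace (A2) by a bound on this quantity.

Let $L$ be even and divide $\Lambda$ into $L^2/4$ plaquettes, with no hopping between them. In each plaquette label the sites counterclockwise by $m\in\Z_4$ and take the one-body Hamiltonian
\[
-\sum_m\E^{\I\Phi/4}\,|m+1\rangle\langle m|+{\rm h.c.}\,,\qquad\Phi=\pi-\frac1L\,.
\]
Its eigenvectors are $\frac12\E^{\I\pi km/2}$, with energies $-2\cos\frac{2\pi k-\Phi}4$. With $L^2/4$ fermions the ground state is simple and has $k=0$ in every plaquette.

The twist is a gauge transformation, so $E_*$ is constant. In the notation of Section~\ref{sec:proofadi}, $\varphi_j=-\frac\I L(X_j-\langle X_j\rangle)\psi$, where $X_j$ is the total position operator. It connects $k=0$ only to $k=\pm1$, at frequencies $\omega_+\to0$ and $\omega_-\to2\sqrt2$ as $L\to\infty$. Computing the matrix elements gives, for any function $f$,
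\[
\langle\varphi_j,f(K)\varphi_j\rangle=\frac{f(\omega_-)+f(\omega_+)}{32}\,,\qquad\langle\varphi_1,f(K)\varphi_2\rangle=\I\,\frac{f(\omega_-)-f(\omega_+)}{32}\,.
\]
The total weight is $1/8$ for all $L$ and $\theta$. By \eqref{linear} below, with $f(\omega)=1-\E^{-\I t\omega}$, the current in the limit of Corollary~\ref{OhmCor}(a) is $\frac1{16}\El^\perp$. The longitudinal conductivity is zero, but $\frac1{16}\notin\frac1{2\pi q}\Z$ for every $q$. Assumption (A2) fails because half of the weight moves to zero frequency.

\section{Bloch's inequality: Proof of Theorem~\ref{AdiThm}}\label{sec:proofadi}

By Appendix~\ref{app:multi} we may assume $q=1$ in this section and the next. Let $\psi(\theta)$ be a smooth normalized ground state and $\langle O\rangle:=\langle\psi,O\psi\rangle$. Put
\[
K:=H-E_*\ge0\,,\qquad R:=(K+\delta)^{-1}\,,\qquad\varphi_j:=(1-P_*)\,\partial_j\psi\,.
\]
Differentiating $K\psi=0$ gives
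\begin{equation}\label{basic}
K\varphi_j=-(I_j-\partial_jE_*)\psi\,,\qquad w(\delta)=\sum_j\langle\varphi_j,\delta R\,\varphi_j\rangle\,,\qquad\Omega=2\Imm\langle\varphi_1,\varphi_2\rangle\,.
\end{equation}
We use the norms $\|u\|_\pm:=\|(K+1)^{\pm1/2}u\|$. They satisfy $\|u\|_-\le\|u\|\le\|u\|_+$ and $\|\psi\|_+=1$, and for $\delta\le1$
\begin{equation}\label{Rbound}
\|Ru\|_+\le\delta^{-1}\|u\|_-\,.
\end{equation}

\begin{lemma}\label{Bloch}
For all $\theta$ we have $\pm I_j\le\frac1{2\pi}K+C$. Consequently $|\partial_jE_*|\le C$, $\|I_ju\|_-\le C\|u\|_+$ for all $u$, and
\begin{equation}\label{total}
\sum_j\|\varphi_j\|^2\le C+2\,w(\delta)/\delta\qquad\text{for }\delta\in(0,1]\,.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{period}, Taylor's formula and \eqref{derivs} with $k=2$,
\[
E_*(\theta)\le H(\theta\mp2\pi e_j)\le H(\theta)\mp2\pi I_j(\theta)+C\,.
\]
This is the first claim. It bounds $\partial_jE_*=\langle I_j\rangle$ and the norm of $(K+1)^{-1/2}I_j(K+1)^{-1/2}$.

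For $\omega\ge0$ we have $1\le2/(\delta+\omega)+2\omega^2/(1+\omega)$. Therefore
\[
\|\varphi_j\|^2\le2\langle\varphi_j,R\varphi_j\rangle+2\|K\varphi_j\|_-^2\,,
\]
and $\|K\varphi_j\|_-\le C$ by \eqref{basic}.
\end{proof}

This is where dimension two matters: in dimension $D$ the constant would be of order $L^{D-2}$.

\begin{proof}[Proof of Theorem~\ref{AdiThm}]
Let $\epsi:=1/T$. We may assume $\epsi\le\delta^2$, since otherwise the bound is trivial. All objects are evaluated at $\theta+sa$, and a prime denotes $\D/\D s$. With $\varphi:=\psi'=a_1\varphi_1+a_2\varphi_2$ we have
\[
K\varphi=-K'\psi\,,\qquad\langle\varphi,\delta R\varphi\rangle\le4\pi^2w\,,\qquad\|K'u\|_-\le C\|u\|_+\,,
\]
where $w=w(\delta,\theta+sa)$ and the last bound is Lemma~\ref{Bloch}.

We first estimate $\varphi$ and $K''$. Write $\varphi=\delta R\varphi-RK'\psi$. Since $\delta(K+1)R\le1$, we have $\|\delta R\varphi\|_+^2\le\langle\varphi,\delta R\varphi\rangle$. With \eqref{Rbound} this gives
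\begin{equation}\label{phiplus}
\|\varphi\|_+\le C\big(\delta^{-1}+\sqrt w\,\big)\,.
\end{equation}
Next, $E_*''=\langle H''\rangle+2\Ree\langle\psi,H'\varphi\rangle$ and $\|H''\|\le C$. Hence $\|K''\|\le C(1+\|\varphi\|_+)$.

Define the corrector
\[
c:=KR^2\varphi=-R^2K'\psi\,.
\]
Using $R'=-RK'R$, we find
\[
c'=RK'R^2K'\psi+R^2K'RK'\psi-R^2K'\varphi-R^2K''\psi\,.
\]
Each $K'$ maps the $+$ norm to the $-$ norm boundedly, and each $R$ maps it back at the cost of a factor $\delta^{-1}$. With \eqref{phiplus} we obtain
\begin{equation}\label{cbound}
\|c\|\le C\delta^{-2}\,,\qquad\|c'\|\le C\big(\delta^{-3}+\delta^{-2}\sqrt w\,\big)\,.
\end{equation}

The vector $\psi_\epsi:=\psi+\I\epsi c$ satisfies
\[
(\I\epsi\partial_s-K)\psi_\epsi=\I\epsi\,(1-K^2R^2)\varphi-\epsi^2c'\,.
\]
Because $0\le1-K^2R^2\le2\delta R$ and $\delta R\le1$, the vector $(1-K^2R^2)\varphi$ has norm at most $C\sqrt w$. Let $u$ solve $\I\epsi u'=Ku$ with $u(0)=\psi(0)$, so that $u(1)=\E^{\I\phi_T}U_T\psi(0)$. Duhamel's formula gives
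\[
\|u(1)-\psi(1)\|\le\epsi\|c(0)\|+\epsi\|c(1)\|+\int_0^1\big(C\sqrt w+\epsi\|c'\|\big)\,\D s\,.
\]
Inserting \eqref{cbound} and $\epsi\le\delta^2$ proves the bound for vectors. The bound for the projections follows from it.
\end{proof}

\section{Proofs of quantization and of the response formula}\label{sec:proofquant}

\begin{proof}[Proof of Theorem~\ref{QuantThm}]
Let $\tau_t(O):=\E^{\I tH(\theta)}O\,\E^{-\I tH(\theta)}$ and define the self-adjoint operators
\[
F_j^\delta:=\frac12\int_{-1/\delta}^{1/\delta}\operatorname{sgn}(t)\,(1-\delta|t|)\,\tau_t(I_j)\,\D t\,.
\]
With $\sinc x:=\sin x/x$ we have $\int_0^{1/\delta}(1-\delta t)\sin(\omega t)\,\D t=(1-\sinc(\omega/\delta))/\omega$. So \eqref{basic} yields the splitting
\begin{equation}\label{split}
\varphi_j=\I F_j^\delta\psi+S_\delta\varphi_j\,,\qquad S_\delta:=\sinc(K/\delta)\,.
\end{equation}
The function $\sinc$ satisfies
\begin{equation}\label{Sbounds}
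S_\delta^2\le|S_\delta|\le2\delta(K+\delta)^{-1}\,,\qquad\|KS_\delta\|\le\delta\,.
\end{equation}

\emph{Step 1: Approximation by observables per unit area.} Put
\[
O_\Omega:=-\I\,[F_1^\delta,F_2^\delta]\,,\qquad O_{jk}:=\partial_j\partial_kH+\I\,[I_j,F_k^\delta]\,.
\]
By \eqref{split}, $\langle O_\Omega\rangle=2\Imm\langle\varphi_1,(1-S_\delta)^2\varphi_2\rangle$. Since $|1-(1-S_\delta)^2|\le3|S_\delta|$, we get from \eqref{Sbounds}
\begin{equation}\label{app1}
|\Omega-\langle O_\Omega\rangle|\le6\,w(\delta)\,.
\end{equation}
Similarly,
\[
\partial_j\partial_kE_*=\langle\partial_j\partial_kH\rangle+2\Ree\langle I_j\psi,\varphi_k\rangle=\langle O_{jk}\rangle-2\Ree\langle\varphi_j,KS_\delta\varphi_k\rangle\,.
\]
By \eqref{Sbounds} and \eqref{total},
\begin{equation}\label{app2}
|\partial_j\partial_kE_*-\langle O_{jk}\rangle|\le C\big(\delta+w(\delta)\big)\,.
\end{equation}

\emph{Step 2: These observables vary slowly.} Let $O$ be $O_\Omega$ or one of the $O_{jk}$. We claim that for $\eta\le\delta$
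\begin{equation}\label{slow}
\|O\|\le C_\delta\,,\qquad\|\partial_lO\|+\|[O,F_l^\eta]\|\le C_\eta/L\,.
\end{equation}
The operator $O$ consists of $\partial^2H$ and of time integrals, over $[-1/\delta,1/\delta]$, of commutators $[I,I]$. So the first bound follows from \eqref{derivs} and \eqref{comm}. For the second we use
\[
\partial_l\,\tau_t(I_j)=\tau_t(\partial_l\partial_jH)+\I\int_0^t[\tau_s(I_l),\tau_t(I_j)]\,\D s\,.
\]
It shows that $\partial_lO$ and $[O,F_l^\eta]$ consist of $\partial^3H$ and of time integrals of terms $[I,\partial^2H]$ and $[I,[I,I]]$, with all times in $[-1/\eta,1/\eta]$. Each of these is $\Or(1/L)$ by \eqref{derivs} and \eqref{comm}.

\emph{Step 3: Independence of the twist.} We differentiate $\langle O\rangle$ and use \eqref{split} again, now at the lower frequency $\eta$:
\[
\partial_l\langle O\rangle=\langle\partial_lO\rangle+2\Ree\langle O\psi,\varphi_l\rangle=\big\langle\partial_lO+\I\,[O,F_l^\eta]\big\rangle+2\Ree\langle O\psi,S_\eta\varphi_l\rangle\,.
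\]
By \eqref{Sbounds}, $\|S_\eta\varphi_l\|^2\le2w(\eta)$. So \eqref{slow} gives
\[
|\nabla\langle O\rangle|\le C_\eta/L+C_\delta\,w(\eta,\theta)^{1/2}\,.
\]
The function $\langle O\rangle$ is periodic by \eqref{period}, and $\|w^{1/2}\|_p\le\|w\|_p^{1/2}$. The Poincar\'e inequality on the flux torus therefore bounds the $L^p$-distance of $\langle O\rangle$ from its mean by $C_\eta/L+C_\delta\|w(\eta,\cdot)\|_p^{1/2}$.

Combine this with \eqref{app1} and \eqref{app2}. The mean of $\Omega$ is $\sigma_L$ and the mean of $\partial_j\partial_kE_*$ is zero, so we obtain \eqref{quant} for $\Omega$ and $\nabla^2E_*$. Since $\nabla E_*$ has mean zero, one more use of the Poincar\'e inequality gives the bound for $\nabla E_*$.

Under (A2)$_p$, let first $L\to\infty$, then $\eta\to0$, and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{RespThm}]
Let $a(t):=L\El t$. For $\lambda\in[0,1]$ let $U_\lambda(t)$ be the propagator of $H(\theta+\lambda a(t))$. For a family of operators $O(\theta)$ write $O_\lambda(t):=U_\lambda(t)^*O(\theta+\lambda a(t))U_\lambda(t)$. Then
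\begin{equation}\label{dlambda}
\partial_\lambda O_\lambda(t)=a(t)\cdot(\nabla O)_\lambda(t)+\I\int_0^t[a(s)\cdot I_\lambda(s),O_\lambda(t)]\,\D s\,.
\end{equation}
Fix $j$ and $t\in[0,T]$, and let $f(\lambda):=\langle(I_j)_\lambda(t)\rangle$. The current at time $t$ is $f(1)$, and $f(0)=\partial_jE_*$.

Applying \eqref{dlambda} twice expresses $f''$ through terms $\partial^3H$, $[I,\partial^2H]$ and $[I,[I,I]]$, each with two factors of $a$. By \eqref{derivs} and \eqref{comm},
\[
|f''(\lambda)|\le C_T\,L\,|\El|^2\,.
\]

To compute $f'(0)$, note that \eqref{basic} implies
\[
\I\,\big\langle[\tau_s(I_k),\tau_t(I_j)]\big\rangle=2\Imm\langle\varphi_j,K^2\E^{-\I(t-s)K}\varphi_k\rangle\,.
\]
We also have
\[
K^2\int_0^ts\,\E^{-\I(t-s)K}\,\D s=-\I tK+1-\E^{-\I tK}\,,\qquad\partial_j\partial_kE_*=\langle\partial_j\partial_kH\rangle-2\Ree\langle\varphi_j,K\varphi_k\rangle\,.
\]
Inserting these into \eqref{dlambda} and using Taylor's formula, we find
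\begin{equation}\label{linear}
\frac{f(1)}L=\frac{\partial_jE_*}L+\sum_k\El_k\Big(t\,\partial_j\partial_kE_*+2\Imm\big\langle\varphi_j,(1-\E^{-\I tK})\varphi_k\big\rangle\Big)+\Or(C_T|\El|^2)\,.
\end{equation}

Now average over $t\in[0,T]$. The term $2\Imm\langle\varphi_j,\varphi_k\rangle$ produces $\Omega\El^\perp$. For the oscillating term we use
\[
\Big|\frac1T\int_0^T\E^{-\I t\omega}\,\D t\Big|\le\min\Big\{1,\frac2{\omega T}\Big\}\le\frac3{1+\omega T}\,.
\]
By the Cauchy--Schwarz inequality and \eqref{basic}, its contribution is at most $C\,w(T^{-1},\theta)|\El|$.
\end{proof}

\appendix
\section*{Appendices}

\section{Reduction to a simple ground state}\label{app:multi}

Sections~\ref{sec:proofadi} and~\ref{sec:proofquant} use only the simplicity of the ground state and the properties \eqref{period}, \eqref{derivs} and \eqref{comm}. For $q>1$ we apply them on the exterior power $\bigwedge^q\Hi$.

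For an operator $O$ on $\Hi$, let $\widetilde O$ be the sum of $O$ acting on each of the $q$ factors. The map $O\mapsto\widetilde O$ is linear, preserves commutators, and satisfies $\|\widetilde O\|\le q\|O\|$. Propagators and the unitaries $G_j$ are replaced by their exterior powers. So $\widetilde H(\theta)$ has the three properties, with constants multiplied by $q$.

By (A1), $\widetilde H$ has the simple ground state $\widetilde\psi=\psi_1\wedge\dots\wedge\psi_q$, and $\langle\widetilde\psi,\widetilde O\widetilde\psi\rangle=\tr(P_*O)$. Let $\widetilde\psi_{k\to n}$ be the vector obtained by replacing $\psi_k$ with $\psi_n$, for $k\le q<n$. These vectors are orthonormal and have excitation energies $\omega_{nk}$. Moreover
\[
\widetilde\varphi_j=-\sum_{k\le q<n}\frac{\langle\psi_n,I_j\psi_k\rangle}{\omega_{nk}}\;\widetilde\psi_{k\to n}\,.
\]
Hence the ground state energy, the curvature, the weight $w$ and the current of the new system are $q$ times those of the old one. This proves Theorems~\ref{QuantThm} and~\ref{RespThm} for general $q$.

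For Theorem~\ref{AdiThm}, let $\vartheta_1,\dots,\vartheta_q$ be the principal angles between the ranges of the two projections in \eqref{adi}. The overlap of the corresponding vectors in $\bigwedge^q\Hi$ has modulus $\prod_i\cos\vartheta_i$. If these vectors have distance $\epsilon\le1$, then $\cos\vartheta_i\ge1-\epsilon^2/2$ for every $i$. The difference of the projections thus has norm $\max_i\sin\vartheta_i\le\epsilon$.

\section{Commutators of total currents}\label{app:comm}

Here we prove Proposition~\ref{CommProp}. We work on the full state space, in the interaction picture with respect to $V$.

For $\beta=(b,s)$ with $|s|\le T$, put $h_\beta:=\E^{\I sV}h_b\E^{-\I sV}$. By \eqref{transfer},
\[
h_\beta=h_b\,\E^{\I s\lambda_b(n)}\,,\qquad\lambda_b(n):=V(n+c_b)-V(n)\,.
\]
Since $V$ is quadratic in $n$,
\[
\lambda_b(n+c_{b'})=\lambda_b(n)+u_{bb'}\,,\qquad u_{bb'}:=\sum_{x,y}c_b(x)\,v(x,y)\,c_{b'}(y)=u_{b'b}\,.
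\]
For disjoint $X_b$ and $X_{b'}$ it follows that $h_\beta h_{\beta'}=\E^{\I(s-s')u_{bb'}}h_{\beta'}h_\beta$. In all cases, therefore, there are numbers $z,z'$ with
\begin{equation}\label{weyl}
[h_\beta,h_{\beta'}]=z\,h_\beta h_{\beta'}+z'\,h_{\beta'}h_\beta\,,\qquad|z|+|z'|\le k_{bb'}:=2\cdot\mathbf 1(X_b\cap X_{b'}\ne\emptyset)+2T|u_{bb'}|\,.
\end{equation}
Each $c_b$ has sum zero, so it is a sum of boundedly many nearest-neighbour dipoles near $X_b$. Thus (A3) gives
\[
k:=\max_b\sum_{b'}k_{bb'}\le C(1+T)\,.
\]

Write $D_\beta O:=[h_\beta,O]$, and define
\[
N_1(O):=\sup_\beta\|D_\beta O\|\,,\qquad y_{b'b}(O):=\sup_{s,s'}\|D_{\beta'}D_\beta O\|\,,\qquad N_2(O):=\max_{b'}\sum_by_{b'b}(O)\,.
\]
Let $\gamma=(c,s'')$ be a third index. From \eqref{weyl}, $\|h_\beta\|\le1$ and the Leibniz rule we obtain
\begin{align}
\big\|[[h_\beta,h_\gamma],O]\big\|&\le k_{bc}\big(\|D_\beta O\|+\|D_\gamma O\|\big)\,,\label{leib1}\\
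\big\|D_{\beta'}[[h_\beta,h_\gamma],O]\big\|&\le k_{bc}\big(y_{b'b}+y_{b'c}+(k_{b'b}+k_{b'c})N_1(O)\big)\,.\label{leib2}
\end{align}

The propagator is $U(t)=\E^{-\I tV}\widehat U(t)$, where $\widehat U$ is generated by $\widehat H(t)=\sum_c\E^{-\I\theta(t)\cdot d_c/L}h_{(c,t)}$. Let $\alpha_{t,t'}$ be conjugation by $\widehat U(t)\widehat U(t')^*$.

\begin{lemma}\label{Gronwall}
For $|t|,|t'|\le T$ and all operators $O$,
\[
N_1(\alpha_{t,t'}O)\le C_TN_1(O)\,,\qquad N_2(\alpha_{t,t'}O)\le C_T\big(N_1(O)+N_2(O)\big)\,.
\]
\end{lemma}
\begin{proof}
The operator $O_t:=\alpha_{t,t'}O$ solves $\dot O_t=-\I[\widehat H,O_t]$. By the Jacobi identity,
\begin{align*}
\partial_t\,D_\beta O_t&=-\I[\widehat H,D_\beta O_t]-\I\,[[h_\beta,\widehat H],O_t]\,,\\
\partial_t\,D_{\beta'}D_\beta O_t&=-\I[\widehat H,D_{\beta'}D_\beta O_t]-\I\,[[h_{\beta'},\widehat H],D_\beta O_t]-\I\,D_{\beta'}[[h_\beta,\widehat H],O_t]\,.
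\end{align*}
In each line the first term generates a flow that preserves the norm. By \eqref{leib1}, the source in the first line has norm at most $2kN_1(O_t)$.

By \eqref{leib1} and \eqref{leib2}, the source in the second line has norm at most
\[
\sum_ck_{b'c}\,(y_{b'b}+y_{cb})+\sum_ck_{bc}\big(y_{b'b}+y_{b'c}+(k_{b'b}+k_{b'c})N_1\big)\,,
\]
with all seminorms evaluated at $O_t$. The sum of this expression over $b$ is at most $4kN_2+2k^2N_1$. Gr\"onwall's lemma now gives both bounds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{CommProp}]
We have $B_i(t_i)=\widehat U(t_i)^*\widehat B_i\widehat U(t_i)$, where $\widehat B_i=\sum_b\gamma_bh_{(b,t_i)}$ and the coefficients depend on $i$. By \eqref{weyl}, $N_1(\widehat B_3)\le k$ and $N_2(\widehat B_3)\le2k^2$. So Lemma~\ref{Gronwall} shows that $O:=\alpha_{t_2,t_3}\widehat B_3$ has $N_1(O)+N_2(O)\le C_T$.

The commutator $[B_2(t_2),B_3(t_3)]$ is unitarily equivalent to $O':=[\widehat B_2,O]$, and $\|O'\|\le ML^2N_1(O)$. This proves the bound on single commutators.

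Next, $N_1(O')\le N_2(O)$. The double commutator is unitarily equivalent to $[\widehat B_1,\alpha_{t_1,t_2}O']$. Its norm is at most $ML^2N_1(\alpha_{t_1,t_2}O')\le C_TL^2$, again by Lemma~\ref{Gronwall}.
\end{proof}

\section{Anderson insulators}\label{app:And}

We show that (A1) and (A2) cover the usual mobility gap. Let $h$ be a uniformly bounded random operator on $\ell^2(\Lambda)$ of range $r$, with twisted versions $h(\theta)$. Let $H(\theta)$ be the second quantization of $h(\theta)-\mu$ on the full Fock space, and write $g(z):=(h-z)^{-1}$. We assume fractional moment localization at $\mu$ and a Wegner estimate, cf.\ \cite{AG}. That is, for some $s\in(0,1)$ and $c>0$, uniformly in $L$, $y\ne0$, $\theta$ and $\eta>0$,
\begin{equation}\label{FM}
\EE\,|g(\mu+\I y;x,x')|^s\le C\,\E^{-c\,d(x,x')}\,,\qquad\EE\tr\mathbf 1_{[\mu-\eta,\mu+\eta]}(h(\theta))\le C\eta L^2\,.
\end{equation}
In this appendix constants may depend on $\mu$, on the bound for $h$, and on those in \eqref{FM}.

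\begin{proposition}
There are events $\mathcal G_L$, with probability tending to one, on which (A1) holds with $q=1$. For large $L$ they satisfy $\EE\big(\mathbf 1_{\mathcal G_L}\|w(\delta,\cdot)\|_1\big)\le C\delta^{1/3}$.
\end{proposition}

Since \eqref{quant}, \eqref{resp} and \eqref{pump} are finite-volume inequalities with deterministic constants, their consequences for $p=1$ then hold in probability.

\begin{proof}
Let $\Gamma$ be a fixed large rectangle whose right side passes through $\mu$, so that it encloses the spectrum below $\mu$. On the other three sides $g(z)$ decays exponentially, by the Combes--Thomas bound. Let $\mathcal G_L$ be the event that
\[
\operatorname{dist}(\mu,\operatorname{spec}h)\ge L^{-3}\qquad\text{and}\qquad|g(z;x,x')|\le L^{-20}\quad\text{for all }z\in\Gamma,\ d(x,x')\ge L/8\,.
\]
The first condition fails with probability $\Or(1/L)$. When it holds, $\|\partial_zg\|\le L^6$ on $\Gamma$. So it suffices to check the second one, with $L^{-21}$, on a net in $\Gamma$ of spacing $L^{-30}$. By \eqref{FM} and Markov's inequality, the probability of $\mathcal G_L$ tends to one.

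For a kernel $A$ and $\theta\in[0,2\pi]^2$, put
\[
A^\theta(x,x'):=\E^{-\I\theta\cdot(x-x')/L}\,A(x,x')\,\mathbf 1\big(d(x,x')\le L/4\big)\,.
\]
Then $(h(\theta)-z)\,g(z)^\theta=1+Y$, where the kernel of $Y$ is supported on $|d(x,x')-L/4|\le r$. On $\mathcal G_L$ we have, for $z\in\Gamma$,
\[
\|Y\|+\|\partial_jY\|\le CL^{-18}\,,\qquad\|g^\theta\|+\|\partial_jg^\theta\|\le CL^5\,.
\]
Hence $(h(\theta)-z)^{-1}=g^\theta(1+Y)^{-1}$ exists. In particular $\mu$ is never an eigenvalue of $h(\theta)$, which is (A1). Integrating over $\Gamma$ shows that the Fermi projection $\pi(\theta)$ of $h(\theta)$ satisfies
\[
\partial_j\pi(\theta)=\partial_j\big(\pi(0)^\theta\big)+\Or(L^{-13})
\]
in operator norm.

Split the first term into its diagonals. For the Schatten norms with exponent $m=2,4$ this gives
\[
\|\partial_j\pi(\theta)\|_{S_m}\le\frac1L\sum_{x'}d(0,x')\Big(\sum_x|\pi(0;x,x+x')|^m\Big)^{1/m}+\Or(L^{-11})\,.
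\]
The contour integral and $|g|\le|g|^s|\Imm z|^{s-1}$ show, as in \cite{AG}, that $\EE|\pi(0;x,x')|$ decays exponentially in $d(x,x')$. Since $|\pi(0;x,x')|\le1$, Minkowski's inequality yields
\[
\EE\big(\mathbf 1_{\mathcal G_L}\|\partial_j\pi(\theta)\|_{S_m}^m\big)\le CL^{2-m}\,.
\]

In terms of the eigenvalues $e_n$ and eigenvectors $f_n$ of $h(\theta)$,
\[
w(\delta,\theta)=\sum_j\sum_{e_k<\mu<e_n}|\langle f_n,\partial_j\pi\,f_k\rangle|^2\,\frac\delta{\delta+e_n-e_k}\,.
\]
Let $\Pi:=\mathbf 1_{[\mu-\eta,\mu+\eta]}(h(\theta))$. We treat the terms with $e_k<\mu-\eta$ and the remaining terms separately, and use H\"older's inequality for the latter:
\[
w(\delta,\theta)\le\sum_j\Big(\frac\delta\eta\,\|\partial_j\pi\|_{S_2}^2+\|\partial_j\pi\|_{S_4}^2\,(\tr\Pi)^{1/2}\Big)\,.
\]
By the Cauchy--Schwarz inequality and \eqref{FM}, the expectation on $\mathcal G_L$ is at most $C(\delta/\eta+\eta^{1/2})$. Choose $\eta=\delta^{2/3}$ and integrate over $\theta$.
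\end{proof}

\end{document}
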